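# Optimal semi-device-independent randomness certification against quantum side information

Claude

*Autonomous unpublished manuscript*

**Abstract.** An untrusted measurement yields certified randomness when the overlaps of the states sent into it are constrained. A recent three-state protocol of this kind certified 1.30 bits per round against an adversary with classical side information. Here we determine the largest possible rate and reach it against quantum side information. No set of $n$ pure states certifies more than $\log_2(n^2-n+1)$ bits per round, and explicit states with complex overlaps attain this value. Three states thus give $\log_2 7\approx2.81$ bits. When a linear witness deviates from its ideal value by $\Delta$, the entropy falls by $O(\Delta\ln(1/\Delta))$. The logarithm is unavoidable for a quantum adversary and absent for a classical one. We give a finite-size analysis for devices with quantum memory. Applied to a time-bin scheme with three coherent states and a 94% efficient detector, it gives a calculated yield of 1.36 bits per round over $10^7$ rounds, test rounds included.

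## I. Introduction

Cryptography needs numbers that no adversary can predict. Bell tests certify such numbers with almost no trust in the hardware [1], but they are hard to run. Semi-device-independent (semi-DI) protocols use a simpler prepare-and-measure setup and accept one assumption about the source [2]. A convenient choice is to constrain the overlaps of the prepared states and leave the measurement uncharacterised [3,4].

Roch i Carceller *et al.* [5] combined three such states with Shannon-entropy bounds and generalised entropy accumulation [6]. They certified 1.30 bits per round without assuming independent and identically distributed (i.i.d.) rounds. Their adversary has only classical side information, and their three outcomes limit the rate to $\log_23$. Later work has added source leakage to two-state protocols [7]. Quantum adversaries have been treated under energy constraints [8,9] and with characterised sources [10,11]. Under a dimension bound, $2\log_2d$ bits can be certified against classical side information, and two bits from a qubit then need four preparations [12].

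This leaves the question of how much randomness $n$ states can certify. Extremal measurements in dimension $n$ have at most $n^2$ outcomes [13], which gives the limit $2\log_2n$. Ioannou, Brask and Brunner [14] stated the much smaller limit $\log_2(n+1)$, and found numerically that it is reached for $n=2$.

In this work we show that, for pure states, the exact answer is $\log_2(n^2-n+1)$. This agrees with Ref. [14] for $n=2$ and exceeds its limit for every $n\ge3$. The rate is achieved against an adversary who is entangled with the measurement device, and we find how it degrades with noise. We also improve the rate of Ref. [5] with the same type of hardware, while removing the restriction to classical side information. All results are analytic.

Section II introduces the scenario, the optimal measurement, the entropy bounds and an optical scheme. Section III presents the results and Sec. IV concludes. Proofs are in the appendices.

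## II. Methods

Entropies are in nats unless they are quoted in bits. Hilbert spaces have arbitrary finite dimension.

### A. Prepare-and-measure

On input $x\in\{0,\dots,n-1\}$, Alice prepares a pure state $|\psi_x\rangle$. Input $x=0$ generates randomness and the others serve as tests. Bob's device has a memory $M$ in a state $\rho$, whose purification is held by the adversary Eve. The device applies an unknown POVM $\{\Pi_b\}$, with $K$ outcomes, to the signal and the memory. Define

$$P_{b|x}=(\langle\psi_x|\otimes\mathbb 1)\,\Pi_b\,(|\psi_x\rangle\otimes\mathbb 1),\qquad \sigma_b=\rho^{1/2}P_{b|0}\,\rho^{1/2}.$$

The observed behaviour is $p(b|x)=\operatorname{Tr}[\rho P_{b|x}]$. Up to a transposition, $\sigma_b$ is Eve's unnormalised state given outcome $b$ and input $0$. Her uncertainty is

$$H(B|E)=-\sum_b\operatorname{Tr}[\sigma_b(\ln\sigma_b-\ln\rho)].\tag{1}$$

The certifiable randomness is the infimum of (1) over all strategies that reproduce $p$ and obey the assumption on the source. Classical side information is the special case in which the device reads $M$ in an eigenbasis of $\rho$.

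We call a behaviour *admissible* if it comes from a POVM on states that obey the source assumption. If this assumption fixes the Gram matrix $G_{xy}=\langle\psi_x|\psi_y\rangle$, then $p$ is admissible exactly when there are $n\times n$ matrices with

$$\Gamma_b\succeq0,\qquad\sum_b\Gamma_b=G,\qquad(\Gamma_b)_{xx}=p(b|x).\tag{2}$$

To see this, let $\Psi$ have the states as columns. A POVM $\{\pi_b\}$ gives $\Gamma_b=\Psi^\dagger\pi_b\Psi$. Conversely, with $\Psi^+$ the pseudoinverse, $\pi_b=(\Psi^{+})^\dagger\Gamma_b\Psi^{+}$ is a POVM on the span of the states that reproduces $p$.

### B. Optimal measurement

Let $n\ge2$ and $K=n^2-n+1$. One outcome is labelled $\emptyset$. The others are labelled by pairs $(J,\xi)$, where $J\subseteq\{1,\dots,n-1\}$ has one or two elements and $\xi\in\{2,3\}$. This gives $1+2(n-1)+(n-1)(n-2)=K$ labels.

Let $A$ be the $(n-1)\times(n-1)$ Hermitian matrix with zero diagonal and $A_{jk}=-i$ for $j<k$. Let $u$ be the all-ones vector. Let $\Lambda_b$ be diagonal, with entry $\xi$ on $J$ and a large constant $L$ elsewhere, and put $\Lambda_\emptyset=L\mathbb 1$. Set

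$$w_b=(\Lambda_b+A)^{-1}u,\qquad v_b=\begin{pmatrix}1\\w_b\end{pmatrix},\qquad\Omega_b=\begin{pmatrix}u^\dagger w_b&-u^\dagger\\-u&\Lambda_b+A\end{pmatrix}.\tag{3}$$

Appendix D shows that, for large enough $L$:

1. each $\Omega_b$ is positive semidefinite, with kernel spanned by $v_b$;
2. $\Omega_b=R+D_b$, where $D_b$ is diagonal and $R$ does not depend on $b$;
3. the $K$ matrices $v_bv_b^\dagger$ are linearly independent.

These properties survive the rescaling $v_b\to Sv_b$, $\Omega_b\to S^{-1}\Omega_bS^{-1}$ by a positive diagonal matrix $S$. We choose $S$ so that

$$G=\frac1K\sum_bv_bv_b^\dagger\tag{4}$$

has unit diagonal, which leaves $(v_b)_0=1$. Alice prepares states with this Gram matrix. The honest measurement is $\Gamma_b^*=v_bv_b^\dagger/K$, and its behaviour $p^*$ satisfies $p^*(b|0)=1/K$. A similar normalisation is used in Ref. [12] to obtain equiprobable outcomes.

By property 2, the quantity

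$$\Delta(p)=\operatorname{Tr}[RG]+\sum_{b,x}(D_b)_{xx}\,p(b|x)=\sum_b\operatorname{Tr}[\Omega_b\Gamma_b]\tag{5}$$

is an affine function of the observed data. By property 1 it is nonnegative and vanishes at $p^*$. Appendix D gives a constant $\kappa$ such that every admissible behaviour obeys

$$\big(p(b|0)-1/K\big)^2\le\kappa\,\Delta(p)\quad\text{for all }b.\tag{6}$$

### C. Randomness certification

The following bound turns inequalities about behaviours into statements about quantum side information. For each $b$ and each $t\in(0,1)$, take an affine function $f_{b,t}$ that satisfies, on all admissible behaviours,

$$f_{b,t}(p)\ge0,\qquad f_{b,t}(p)\ge\begin{cases}p(b|0)-t,&t>1/K,\\ t-p(b|0),&t<1/K.\end{cases}\tag{7}$$

Then every strategy obeys

$$H(B|E)\ge\ln K-\sum_b\int_0^1f_{b,t}(p)\,\frac{dt}{t}.\tag{8}$$

The right-hand side is affine in $p$, so it is a min-tradeoff function. The proof (Appendix A) uses Frenkel's formula for the relative entropy [15,16], which Koßmann and Schwonnek applied to Bell scenarios [17].

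### D. Finite-size effects

The protocol has $N$ rounds. In each, Alice draws $x$ with probability $\mu_x>0$, independently of the past and of the device. The device keeps an arbitrary quantum memory between rounds and leaks nothing to Eve. Eve keeps her purification and learns all the inputs.

Any affine bound on the entropy can be written as

$$\mu_0H(B|E)\ge\sum_{b,x}\mu_x\,p(b|x)\,s(b,x)\tag{9}$$

for some score $s$. Take $a\ge0$ with $s(b,0)\ge-a$ for all $b$. Take $\beta\in(0,1]$ with $\beta a\le1$ and $1+\beta s(b,x)>0$ for all $b,x$. The protocol fixes a threshold $h$ and accepts if

$$\sum_{i=1}^N\ln\big[1+\beta s(b_i,x_i)\big]\ge\beta Nh.\tag{10}$$

It then maps the outcomes to $\ell$ bits with a random binary matrix. Appendix B shows that the output is $\varepsilon$-secure whenever

$$\ell\ln2\le N(h-\beta c)-\Big(1+\frac1\beta\Big)\ln\frac1\varepsilon,\qquad c=K-1+a\ln K.\tag{11}$$

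Here $\varepsilon$ bounds the acceptance probability times the trace distance from a uniform string that is independent of Eve, the inputs and the matrix. The argument follows the quantum probability estimation method of Zhang, Fu and Knill [18].

### E. Implementation

The measurement of Sec. II B is designed for the highest rate. For lossy optics we use a simpler scheme which, like that of Ref. [5], has three inputs, three outcomes, two time bins and one click detector. Alice sends the coherent states

$$|\psi_0\rangle=|\alpha_1,\alpha_2\rangle,\qquad|\psi_1\rangle=|\alpha_1,0\rangle,\qquad|\psi_2\rangle=|0,0\rangle.$$

Bob outputs $b=0$ if the late bin clicks, $b=1$ if only the early bin clicks, and $b=2$ if neither does. The security proof assumes only that the states are pure and that, for a parameter $\lambda\ge1$,

$$|\langle\psi_0|\psi_1\rangle|^2\ge\frac23+\frac1{4\lambda},\qquad|\langle\psi_0|\psi_2\rangle|^2\ge\frac13+\frac1{4\lambda}.\tag{12}$$

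Clicks in empty bins are counted by the error rates $e_1=p(0|1)$ and $e_2=1-p(2|2)$.

## III. Results

**Result 1 (upper limit).** *Every behaviour obtained by measuring $n$ pure states is a mixture of behaviours, obtained from the same states, in which at most $n^2-n+1$ outcomes occur on input $0$. Hence at most $\log_2(n^2-n+1)$ bits per round can be certified.*

The proof is in Appendix C. The limit applies under any source assumption that the honest states satisfy, and already against classical side information.

**Result 2 (the limit is attained).** *Let $K=n^2-n+1$ and let the Gram matrix be (4). For every strategy and every $0<r\le1/(2K)$,*

$$H(B|E)\ge\ln K-K^2\Big[4r^2+\kappa\Delta\Big(3+\ln\frac1r\Big)\Big].\tag{13}$$

*In particular, $p^*$ certifies exactly $\log_2K$ bits against quantum side information.*

The bound (13) is affine in $p$, so it can be used in Eq. (9). Set $\beta=N^{-1/2}$ and put $h$ slightly below the honest mean score. The honest device is then accepted with probability tending to one. Letting $N\to\infty$, and afterwards $r\to0$ and $\mu_0\to1$, the extracted rate (11) approaches $\log_2K$. No i.i.d. assumption is needed.

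Three states therefore certify $\log_27\approx2.81$ bits. This compares with 1.30 bits in Ref. [5], a limit of $1.58$ bits for that protocol, and a limit of 2 bits stated in Ref. [14]. The proof in Ref. [14] takes the generalised Bloch vectors of the effects to lie in the span of those of the states. In dimension three or more, projecting onto that span need not preserve positivity, so this step is not valid in general.

Result 2 assumes that the overlaps are known together with their phases. It tolerates small errors in them (Appendix D). Purity is essential for Result 1: two trusted *mixed* states can certify arbitrarily many bits per round (Appendix C).

**Result 3 (noise).** *In the setting of Result 2, the entropy lost against quantum side information is $O(\Delta\ln(1/\Delta))$ as $\Delta\to0$, and some attacks cause a loss of this order. Against classical side information the loss is at most $K^2\kappa\Delta$.*

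The upper bound is Eq. (13) with $r=\sqrt{\kappa\Delta}$, and the attack needs only one qubit of memory. For a pure input state, classical and quantum adversaries have the same guessing probability [19]. Result 3 shows that this equivalence fails for the Shannon and von Neumann entropies, even with two states and three outcomes. Shannon-entropy rates of the kind computed in Ref. [5] therefore cannot be assumed to hold against quantum side information.

**Result 4 (optical scheme).** *Under assumption (12), every three-outcome strategy obeys*

$$H(B|E)\ge\ln3\,\Big\{1-\frac32\big[p(2|0)-p(0|0)\big]-3\lambda(e_1+e_2)\Big\}.\tag{14}$$

With detection efficiency $\eta$ and no dark counts we may let $\lambda\to\infty$. The rate is then $\big[1-\frac32\big(3^{-\eta}+(2/3)^\eta-1\big)\big]\log_23$ bits. This equals $\log_23$ at $\eta=1$ and 1.49 bits at $\eta=0.94$.

For a finite-size comparison we use the values reported in Ref. [5]: $\eta=0.94$, dark-count probability $4.5\times10^{-6}$, $N=10^7$ and $\varepsilon=10^{-8}$. Appendix E shows that the protocol then extracts

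$$\ell=1.365\times10^7\ \text{bits},$$

and that the honest device is rejected with probability below $10^{-4}$. This figure counts all rounds and holds against quantum side information. The 1.30 bits of Ref. [5] are conditioned on the generating input and hold against classical side information. Our figure is calculated from a model of loss and independent dark counts, whereas theirs was measured.

## IV. Conclusion

The maximal randomness that an untrusted measurement can certify from $n$ pure states is $\log_2(n^2-n+1)$ bits per round. The maximum is the same for classical and quantum side information, but the two differ by a logarithmic factor in their response to noise. The same entropy bounds give a higher finite-size rate for three-state time-bin generators, against a stronger adversary.

We have not optimised the constant $\kappa$. Whether the seven-outcome measurement keeps its advantage at present-day losses remains open.

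## Appendix A: Von Neumann entropy bound

Let $\sigma,\tau\succeq0$ with $\operatorname{supp}\sigma\subseteq\operatorname{supp}\tau$, and write $X_+$ for the positive part of $X$. Frenkel's formula [15], in the form used in Ref. [16], states that

$$\operatorname{Tr}[\sigma(\ln\sigma-\ln\tau)]=\operatorname{Tr}[\sigma-\tau]+\int_1^\infty\Big(\frac{\operatorname{Tr}(\sigma-\gamma\tau)_+}{\gamma}+\frac{\operatorname{Tr}(\tau-\gamma\sigma)_+}{\gamma^2}\Big)d\gamma.$$

Apply it to $\sigma=\sigma_b$ and $\tau=\rho/K$, and sum over $b$. The trace terms cancel because $\sum_b\sigma_b=\rho$. Substitute $t=\gamma/K$ in the first part of the integral and $t=1/(K\gamma)$ in the second. Since $\sigma_b\preceq\rho$, we obtain

$$\ln K-H(B|E)=\sum_b\Big[\int_0^{1/K}\operatorname{Tr}(t\rho-\sigma_b)_+\frac{dt}t+\int_{1/K}^1\operatorname{Tr}(\sigma_b-t\rho)_+\frac{dt}t\Big].\tag{A1}$$

Fix $b$ and $t>1/K$. Let $T$ project onto the positive part of $\sigma_b-t\rho$, and put $w=\operatorname{Tr}[\rho T]$. Replacing the memory state by $\rho^{1/2}T\rho^{1/2}/w$ gives an admissible behaviour $p'$. Using $\mathbb 1-T$ in the same way gives an admissible $p''$, and $p=wp'+(1-w)p''$. Terms of zero weight are omitted. By Eq. (7),

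$$\operatorname{Tr}(\sigma_b-t\rho)_+=w\,[p'(b|0)-t]\le wf_{b,t}(p')+(1-w)f_{b,t}(p'')=f_{b,t}(p).$$

The case $t<1/K$ is the same, with $t\rho-\sigma_b$ in place of $\sigma_b-t\rho$. Inserting both bounds into (A1) proves Eq. (8).

## Appendix B: Finite-size effects

### 1. One round

Put $\nu=1+\beta$ and $F(b,x)=1+\beta s(b,x)$. For any memory state $\rho$ define

$$Q_{b|x}=\operatorname{Tr}\big(\rho^{1/2\nu}P_{b|x}\,\rho^{1/2\nu}\big)^\nu .$$

The Araki–Lieb–Thirring inequality [20] states that $\operatorname{Tr}(YXY)^\nu\le\operatorname{Tr}[Y^\nu X^\nu Y^\nu]$ for $X,Y\succeq0$ and $\nu\ge1$. With inverses taken on the support, it gives

$$Q_{b|x}\le\operatorname{Tr}[\rho P_{b|x}^\nu]\le p(b|x),\qquad Q_{b|0}\le\operatorname{Tr}[\sigma_b^\nu\rho^{-\beta}].\tag{B1}$$

We expand the last expression as in Ref. [21]. Write $\sigma_b=\sum_iz_{bi}|bi\rangle\langle bi|$ and $\rho=\sum_jr_j|j\rangle\langle j|$, keeping only nonzero eigenvalues. Let the random variable $U$ equal $\ln(z_{bi}/r_j)$ with probability $z_{bi}|\langle bi|j\rangle|^2$. Writing $H=H(B|E)$, we have

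$$\mathbb E\,U=-H,\qquad\mathbb E\,e^{U}=\sum_b\operatorname{Tr}[\sigma_b^2\rho^{-1}]\le1,\qquad\mathbb E\,e^{-U}\le K.$$

The middle inequality uses $\sigma_b\preceq\rho$. For $0\le\beta\le1$, the exponential series gives

$$e^{\beta U}-1-\beta U\le\beta^2(e^{|U|}-1-|U|)\le\beta^2(e^U+e^{-U}-2).$$

Hence

$$\sum_bQ_{b|0}\le\mathbb E\,e^{\beta U}\le1-\beta H+\beta^2(K-1).\tag{B2}$$

Now use (B1), (B2), Eq. (9) and $F(b,0)\ge1-\beta a\ge0$:

$$\begin{aligned}\sum_{b,x}\mu_xF(b,x)Q_{b|x}&\le\sum_{b,x}\mu_xF(b,x)p(b|x)-\mu_0(1-\beta a)\Big(1-\sum_bQ_{b|0}\Big)\\&\le1+\beta\mu_0H-\mu_0(1-\beta a)\big[\beta H-\beta^2(K-1)\big]\\&\le1+\beta^2c.\end{aligned}\tag{B3}$$

The last step uses $H\le\ln K$.

### 2. Many rounds

We let the device keep in its memory everything that it would otherwise discard. Each round is then described by single Kraus operators $V_{b|x}$ on the memory, with $V_{b|x}^\dagger V_{b|x}=P_{b|x}$. These may depend on the earlier transcript.

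For a transcript $k$ of inputs and outcomes, let $V_k$ be the ordered product of these operators. Let $\mu(k)$ and $F(k)$ be the products of the $\mu_{x_i}$ and of the $F(b_i,x_i)$. With $\rho$ the initial memory state, define

$$\tau_k=(V_k\rho^{1/\nu}V_k^\dagger)^\nu.$$

Extending $k$ by one round with data $(x,b)$ gives

$$\operatorname{Tr}\tau_{k,(x,b)}=\operatorname{Tr}\big(V_{b|x}\tau_k^{1/\nu}V_{b|x}^\dagger\big)^\nu=\operatorname{Tr}[\tau_k]\;Q_{b|x},$$

where $Q_{b|x}$ is evaluated on the memory state $\tau_k/\operatorname{Tr}\tau_k$. Equation (B3) holds for every memory state. By induction, $\sum_k\mu(k)F(k)\operatorname{Tr}\tau_k\le e^{N\beta^2c}$. Accepted transcripts have $F(k)\ge e^{\beta Nh}$, so

$$Q_{\rm acc}:=\sum_{k\text{ accepted}}\mu(k)\operatorname{Tr}\tau_k\le e^{-\beta N(h-\beta c)}.\tag{B4}$$

### 3. Extraction

We use the main theorem of Dupuis [22]. Let $\chi_{BE}$ be a classical–quantum state, let $\omega_E$ be a state whose support contains that of $\chi_E$, and let $1<\nu\le2$. Hash $B$ to $\ell$ bits with a family whose collision probability is $2^{-\ell}$. Then the mean trace-norm distance from an ideal output is at most

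$$2^{2/\nu-1}\big(2^{\beta\ell}Q\big)^{1/\nu},\qquad Q=\operatorname{Tr}\big(\omega_E^{-\beta/2\nu}\chi_{BE}\,\omega_E^{-\beta/2\nu}\big)^\nu.$$

The distance and the bound are both homogeneous of degree one in $\chi$, so $\chi$ may be subnormalised.

Take $\chi$ to be the accepted part of the final state, in which Eve's operator for transcript $k$ is $\mu(k)\rho^{1/2}V_k^\dagger V_k\rho^{1/2}$. Take $\omega$ to be the input distribution tensored with $\rho$. Then $Q=Q_{\rm acc}$. By (B4) and (11), the trace norm is at most $2\varepsilon$, as claimed.

## Appendix C: Upper limit on the randomness

### 1. Proof of Result 1

The behaviours satisfying (2) form a compact convex set. It therefore suffices to bound the number of outcomes of an extreme point $p$.

Join $x$ and $y$ by an edge if $G_{xy}\ne0$. Suppose first that this graph is disconnected. Deleting the entries of each $\Gamma_b$ between different components preserves (2). The set of behaviours is then a Cartesian product over the components, and we may restrict to the component containing $x=0$. So we assume that the graph is connected.

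Let $\{\Gamma_b\}$ realise $p$, and discard the zero matrices. Suppose that more than $n^2-n+1$ remain. Consider the equation

$$\sum_bc_b\Gamma_b=i[\Theta,G],\qquad\Theta=\operatorname{diag}(0,\theta_1,\dots,\theta_{n-1}),$$

in real unknowns $c_b$ and $\theta_x$, and set $\theta_0=0$. Both sides are Hermitian, so there are $n^2$ real linear equations in more than $n^2$ unknowns. A nonzero solution therefore exists. It has $c\neq0$, because $[\Theta,G]=0$ forces $\Theta=0$ on a connected graph. Scale it so that $|c_b|\le1$ for all $b$. Then

$$\sum_b(1\pm c_b)(\Gamma_b)_{xy}=G_{xy}\,[1\pm i(\theta_x-\theta_y)].$$

The extra factor can be removed without changing any probability. The matrices

$$C^\pm_{xy}=\frac1{1\pm i(\theta_x-\theta_y)}=\int_0^\infty e^{-t}\,e^{\mp it\theta_x}e^{\pm it\theta_y}\,dt$$

are positive semidefinite and have unit diagonal. By the Schur product theorem, the entrywise products

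$$\Gamma_b^\pm=(1\pm c_b)\,\Gamma_b\circ C^\pm$$

are positive semidefinite. They sum to $G$, so they realise behaviours $p^\pm(b|x)=(1\pm c_b)p(b|x)$. These two behaviours differ, since a nonzero $\Gamma_b$ has a nonzero diagonal entry. Their average is $p$, which contradicts extremality.

Finally, Eve can choose the extreme point at random in each round and keep a record of her choice. This reproduces any given behaviour with $H(B|E)\le\ln(n^2-n+1)$.

### 2. Mixed states

Here the source emits known mixed states. Eve may hold their purification, but the measurement device may not. On $\mathbb C^d$ take

$$\varrho_0=(1-\delta)|+\rangle\langle+|+\delta\,\mathbb 1/d,\qquad\varrho_1=X\varrho_0X,\qquad X=\sum_bm_b|b\rangle\langle b|.$$

The state $|+\rangle$ is the uniform superposition and $0<\delta<1$. The $m_b>0$ are distinct and satisfy $\sum_bm_b^2=d$. For every $d$-outcome POVM,

$$\sum_b\Big[m_b\,p(b|0)+\frac{p(b|1)}{m_b}\Big]-2\operatorname{Tr}[\varrho_0X]=\sum_b\frac1{m_b}\operatorname{Tr}\big[\pi_b(X-m_b)\varrho_0(X-m_b)\big].$$

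This vanishes for $\pi_b=|b\rangle\langle b|$, which is the fidelity-achieving measurement of Fuchs and Caves [23]. Conversely, if it vanishes, then $\pi_b(X-m_b)=0$ because $\varrho_0$ is invertible.

Each $\Pi_b$, compressed to the support of the memory state, is then supported on $|b\rangle\otimes M$. Completeness forces it to equal $|b\rangle\langle b|\otimes\mathbb 1$. The memory is thus irrelevant, and $H(B|E)=\ln d+\operatorname{Tr}[\varrho_0\ln\varrho_0]$. This tends to $\ln d$ as $\delta\to0$, and $d$ is arbitrary.

## Appendix D: Optimal measurement and noise

### 1. Properties 1–3

The block of $\Lambda_b+A$ on $J$ has eigenvalue $\xi$ if $|J|=1$, and eigenvalues $\xi\pm1$ if $|J|=2$. It is positive definite, so $\Lambda_b+A\succ0$ for large $L$. The Schur complement of $\Lambda_b+A$ in $\Omega_b$ is zero, and $\Omega_bv_b=0$. This proves property 1. Property 2 can be read off from Eq. (3).

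As $L\to\infty$, the matrix $(\Lambda_b+A)^{-1}$ tends to the inverse of the block on $J$, padded with zeros. With $\hat e_j$ the standard basis vectors and $j<k$, the limits of the $v_b$ are

$$v_\emptyset=\hat e_0,\qquad v_{\{j\},\xi}=\hat e_0+\frac{\hat e_j}{\xi},\qquad v_{\{j,k\},\xi}=\hat e_0+\frac{(\xi+i)\hat e_j+(\xi-i)\hat e_k}{\xi^2-1}.$$

Suppose that $\sum_bc_bv_bv_b^\dagger=0$ for these limits, with real $c_b$.

- Only the two outcomes with $J=\{j,k\}$ contribute to the $(j,k)$ entry. Their entries $(3+4i)/9$ and $(8+6i)/64$ are independent over the reals, so both coefficients vanish.
- Among the remaining outcomes, only the two with $J=\{j\}$ contribute to the entries $(0,j)$ and $(j,j)$. The pairs $(\frac12,\frac14)$ and $(\frac13,\frac19)$ are independent, so these coefficients vanish too.
- The $(0,0)$ entry then gives $c_\emptyset=0$.

Linear independence is an open condition, so property 3 holds for all large $L$. The diagonal of $\sum_bv_bv_b^\dagger$ is positive in the limit, so the rescaling $S$ exists.

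### 2. Proof of Eq. (6)

At $\Delta=0$ this is the standard extremality argument for independent rank-one effects [13]. We make it quantitative.

By property 3 there are Hermitian matrices $Y_b$ with $v_{b'}^\dagger Y_bv_{b'}=\delta_{bb'}$. Equation (4) gives $\operatorname{Tr}[Y_bG]=1/K$. For any solution of (2), therefore,

$$p(b|0)-\frac1K=\sum_{b'}\operatorname{Tr}[Z_{bb'}\Gamma_{b'}],\qquad Z_{bb'}=\delta_{bb'}\hat e_0\hat e_0^\dagger-Y_b.$$

Let $O_{b'}$ project onto the complement of $v_{b'}$. Since $v_{b'}^\dagger Z_{bb'}v_{b'}=0$, we have

$$Z_{bb'}=O_{b'}Z_{bb'}+(\mathbb 1-O_{b'})Z_{bb'}O_{b'}.$$

Let $z$ be the largest operator norm of any $Z_{bb'}$. Let $g>0$ be the smallest nonzero eigenvalue of any $\Omega_{b'}$, so that $\Omega_{b'}\succeq gO_{b'}$. Applying Cauchy–Schwarz to each trace, and then to the sum, gives

$$\Big|p(b|0)-\frac1K\Big|\le2z\sum_{b'}\sqrt{\operatorname{Tr}\Gamma_{b'}\,\operatorname{Tr}[O_{b'}\Gamma_{b'}]}\le2z\sqrt{n\Delta/g}.$$

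This is Eq. (6) with $\kappa=4z^2n/g$.

If the true Gram matrix $G'$ is only known to lie within distance $\delta$ of $G$, the same argument gives $(p(b|0)-\operatorname{Tr}[Y_bG'])^2\le\kappa(\Delta+\operatorname{Tr}[R(G'-G)])$. Equations (6) and (13) then hold with $\kappa\Delta$ replaced by $2\kappa\Delta+O(\delta)$.

### 3. Proof of Result 2

Write $y=|t-1/K|$ and choose

$$f_{b,t}=\begin{cases}r+\kappa\Delta/(4r),&y<r,\\ \kappa\Delta/(4y),&y\ge r,\ t\ge1/(2K),\\ 4K^2\kappa\Delta\,t,&t<1/(2K).\end{cases}$$

The first two cases satisfy (7) by Eq. (6) and the inequality $D\le y'+D^2/(4y')$, applied to $D=|p(b|0)-1/K|$ with $y'=r$ or $y'=y$. In the third case, $p(b|0)<t$ implies $4K^2\kappa\Delta\ge1$, and hence $t-p(b|0)\le t\le f_{b,t}$.

In the first two regions $1/t\le2K$. The three regions thus contribute at most $K(4r^2+\kappa\Delta)$, $K\kappa\Delta\ln(1/r)$ and $2K\kappa\Delta$ to the integral in (8). Summing over the $K$ outcomes gives Eq. (13).

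### 4. Proof of Result 3

Bounding the relative entropy by the $\chi^2$ divergence and using Eq. (6), every admissible behaviour has Shannon entropy at least

$$\ln K-K\sum_b\big(p(b|0)-1/K\big)^2\ge\ln K-K^2\kappa\Delta$$

on input $0$. Averaging over Eve's classical variable proves the classical bound.

For the quantum attack, write the honest POVM on the span of the states as $|\phi_b\rangle\langle\phi_b|$. Since $K>n$, there are complex numbers $c_b$ with $\sum_b|c_b|^2=1$ and $\sum_b\bar c_b|\phi_b\rangle=0$. Give the device a qubit memory and define

$$|\Phi_b\rangle=|\phi_b\rangle|0\rangle+c_b|\psi_0\rangle|1\rangle.$$

The cross terms cancel in the sum, so

$$\sum_b|\Phi_b\rangle\langle\Phi_b|=\mathbb 1\otimes|0\rangle\langle0|+|\psi_0\rangle\langle\psi_0|\otimes|1\rangle\langle1|.$$

Adding $(\mathbb 1-|\psi_0\rangle\langle\psi_0|)\otimes|1\rangle\langle1|$ to one of the effects completes them to a POVM and leaves every $P_{b|0}$ of rank one.

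Take $\rho=\operatorname{diag}(1-\delta,\delta)$. Each $\sigma_b$ then has rank one, so

$$H(B|E)=H(B)+\operatorname{Tr}[\rho\ln\rho]\le\ln K-\delta\ln(1/\delta).$$

The behaviour is $(1-\delta)p^*+\delta p'$ for a fixed $p'$, so $\Delta=\delta\,\Delta(p')$. Result 2 excludes $\Delta(p')=0$. The loss is therefore of order $\Delta\ln(1/\Delta)$.

## Appendix E: Details of the implementation

### 1. Proof of Result 4

For unit vectors $\psi$ and $\phi$, put $d=1-|\langle\psi|\phi\rangle|^2$. The operator $|\psi\rangle\langle\psi|-\lambda|\phi\rangle\langle\phi|$ has at most one positive eigenvalue $m$. Its characteristic equation is $m^2-(1-\lambda)m-\lambda d=0$, so $m=d+m(1-m)/\lambda\le d+1/(4\lambda)$. Every effect $\pi$ therefore obeys

$$\langle\psi|\pi|\psi\rangle\le d+\frac1{4\lambda}+\lambda\langle\phi|\pi|\phi\rangle.$$

Apply this to $\pi_0$ with the pair $(\psi_0,\psi_1)$, and to $\mathbb 1-\pi_2$ with the pair $(\psi_0,\psi_2)$. By (12), both

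$$\Delta_1=\tfrac13+\lambda e_1-p(0|0)\qquad\text{and}\qquad\Delta_2=p(2|0)-\tfrac13+\lambda e_2$$

are nonnegative. We can now write $p(b|0)-\frac13=U_b^+-U_b^-$ with nonnegative affine functions:

| $b$ | $U_b^+$ | $U_b^-$ |
|---|---|---|
| 0 | $\lambda e_1$ | $\Delta_1$ |
| 1 | $\Delta_1+\lambda e_2$ | $\Delta_2+\lambda e_1$ |
| 2 | $\Delta_2$ | $\lambda e_2$ |

Each column sums to $W=p(2|0)-p(0|0)+2\lambda(e_1+e_2)$.

For $q\in[0,1]$ we have $q-t\le\frac32(1-t)(q-\frac13)$ when $t>\frac13$, and $t-q\le3t(\frac13-q)$ when $t<\frac13$. So (7) holds with $f_{b,t}=\frac32(1-t)U_b^+$ and $f_{b,t}=3tU_b^-$ in these two ranges. The integrals in (8) add up to $(\frac32\ln3-1)W+W=\frac32W\ln3$, which proves Eq. (14).

### 2. Finite-size rate

Choose $\lambda=25$, $\mu=(0.98,0.01,0.01)$, $\beta=10^{-4}$ and $h=0.965$. Choose the amplitudes to saturate (12), which gives $\alpha_1\approx0.824$ and $\alpha_2\approx0.625$.

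Equation (14) takes the form (9) with

$$s(b,0)=\big(\tfrac52,\,1,\,-\tfrac12\big)\ln3\quad\text{for }b=0,1,2.$$

Each error event, $(b,x)\in\{(0,1),(0,2),(1,2)\}$, scores $-7350\ln3$. All other test events score zero. An error has $1+\beta s>0.1925$, and $c=2+\frac12(\ln3)^2<2.61$. Equation (11) with $N=10^7$ and $\varepsilon=10^{-8}$ then allows

$$\ell\ln2\le10^7(0.965-0.000261)-10001\ln10^8\approx9.463\times10^6,$$

so $\ell=1.365\times10^7$ is secure.

It remains to check that the honest device passes. With $p_{\rm dc}=4.5\times10^{-6}$ per bin,

$$\begin{aligned}p(0|0)&=1-(1-p_{\rm dc})\big(\tfrac23+0.01\big)^{0.94}\approx0.30729,\\ p(2|0)&=(1-p_{\rm dc})^2\big(\tfrac13+0.01\big)^{0.94}\approx0.36607.\end{aligned}$$

The mean score of a generation round therefore exceeds $1.0017$.

Divide the left-hand side of (10) by $\beta N$. Using $\ln(1+z)\ge z-z^2$ for $z\ge-\frac12$, the generation rounds contribute more than $0.9808$ on average. Their terms $\beta^{-1}\ln(1+\beta s)$, set to zero in test rounds, lie in an interval of length $3.3$. By Hoeffding's inequality, this contribution falls below $0.9783$ with probability less than $2\times10^{-5}$.

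Each error subtracts less than $0.00165$. The expected number of errors is at most $10^5\cdot3p_{\rm dc}=1.35$, so nine or more occur with probability at most $1.35^9/9!<5\times10^{-5}$. Since $0.9783-8\times0.00165>h$, the honest device is rejected with probability below $10^{-4}$.
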